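\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sw}{\mathsf w}
\newcommand{\su}{\mathsf u}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Exact Asymptotics of the Minimum Mean-Square Error for Closely Spaced Point Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
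\maketitle

\begin{abstract}
We determine the leading term of the minimum mean-square error for locating $K\ge2$ clustered sources with independent uniform phases, as the cluster shrinks and at every noise level. Previously only its order was known, under a minimum gap and bounds on the moduli. At high noise the error descends a staircase of conditional variances given the low moments of the source measure. For even $K$, the intermediate constant is an integral of errors over the degenerate configurations. At low noise the constant has a closed form. We show that the known order holds if and only if an inverse moment of the gaps and moduli is finite. Gaussian coefficients violate this condition and cost a logarithmic factor, whose constant we also find. A Gauss--Newton iteration started from zero attains the order at every noise level and the exact constant at low noise. For holomorphic responses it consists of logarithmically many small convex least-squares problems.
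\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{S}{ources} that share one resolution cell must often be located from a single noisy superposition. This happens in spectral estimation, array processing and coherent imaging. When the coefficients are complex and unknown, the attainable accuracy varies strongly with their phases. Wen, Lu, Jiang and Chui \cite[Theorem~1]{wen} recently found its average order. For $K$ sources with uniform phases in a cluster of size $\eps$, observed at effective noise level $\zeta$, the minimum mean-square error (MMSE) of each location has the order
\begin{equation}
\label{eq:Psi}
\Psi_K(\eps,\zeta)=\begin{cases}
\min\{\eps^2,\ \zeta^2\eps^{-(3K-3)}\},&K\text{ odd},\\
\min\{\eps^2,\ \zeta\eps^{3-3K/2},\ \zeta^2\eps^{-(3K-3)}\},&K\text{ even}.
\end{cases}
\end{equation}
Their prior has a minimum gap, moduli bounded above and below, and a density bounded below on a ball. Their estimator is a global nonconvex minimizer. They list the leading constants and algorithms with complexity guarantees as open problems. We address three questions.
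\begin{itemize}
\item \emph{The leading term.} What is the MMSE up to a factor $1+o(1)$ when $\eps\to0$ and $\zeta$ varies arbitrarily?
\item \emph{The range of validity.} For exactly which laws of the locations and moduli does~\eqref{eq:Psi} hold?
\item \emph{Computation.} Can the optimal error be reached without a global search?
\end{itemize}
There are two obstacles.
\begin{itemize}
\item \emph{The posterior need not concentrate.} Outside the low-noise range it spreads along a set of fixed normalized size. For even $K$ the risk can also come from an event of vanishing probability. Two-point bounds and the Fisher information do not give the constant in these cases.
\item \emph{Locations may nearly collide.} Without a minimum gap, the inverse bound and the phase averages must be controlled with their correct dependence on all gaps.
\end{itemize}

\paragraph{Main contributions}
\begin{enumerate}
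\item We find the leading term of the MMSE in every noise regime, including the transitions between regimes (Theorem~\ref{thm:main}). The density of the locations and moduli need not be smooth or bounded below.
\item We show that~\eqref{eq:Psi} holds for all locations if and only if $\E[a_k^{-2}\prod_{i\ne k}|s_k-s_i|^{-3}]<\infty$ for all $k$, where $a_k$ are the moduli and $s_k$ the normalized locations (Corollary~\ref{cor:iff}). For Gaussian coefficients we find the exact low-noise term, which has an extra logarithm (Proposition~\ref{prop:gauss}).
\item We give an iteration that needs neither the prior nor an initial guess. It is optimal in order throughout, and optimal in the constant at low noise (Theorem~\ref{thm:alg}).
\end{enumerate}

\paragraph{Organization}
Section~\ref{sec:model} sets up the problem. Section~\ref{sec:results} states the results and Section~\ref{sec:related} discusses related works. Section~\ref{sec:analysis} derives the theorems from key lemmas, and the longer proofs are in the appendices. Section~\ref{sec:discussion} lists what remains open.

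\paragraph{Notation}
We write $u\sim v$ for $u/v\to1$, and $u\asymp v$ if the ratio is bounded above and below. Unless stated otherwise, the constants $c,C,\eps_0$ depend only on $K$ and the response assumptions, and $\eps\le\eps_0$. Throughout,
\[
r=\lfloor K/2\rfloor,\quad N=\Bigl\lfloor\frac{3K-1}2\Bigr\rfloor,\quad
N^+=\Bigl\lceil\frac{3K-1}2\Bigr\rceil=K+r,\quad
\lambda=\frac\zeta{\eps^N},\quad\theta=\frac\zeta{\eps^{N^+}}.
\]
For both parities, $\Psi_K=\eps^2\min\{1,\lambda,\lambda\theta\}$ and $\eps^2\lambda\theta=\zeta^2\eps^{-(3K-3)}$.

\section{Problem Formulation}
\label{sec:model}

\subsection{Observation Model}
We use the model of \cite{wen}. A configuration $x=(s,c)$ has nodes $-1<s_1<\dots<s_K<1$ and coefficients $c_k=a_ke^{i\varphi_k}$ with $a_k>0$. The locations are $\tau_k=\tau_0+\eps s_k$, and $K,\tau_0,\eps$ are known. At $n$ sampling points we observe
\[
Y=\mu_x+\eta,\qquad\mu_x=\sum_{k=1}^Kc_k\psi(\cdot,\tau_k),
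\]
with independent $\CN(0,\sigma^2)$ noise. Give $\C^n$ the norm $\|h\|^2=n^{-1}\sum_i|h_i|^2$ and the corresponding real inner product $\langle\cdot,\cdot\rangle$. Put $\zeta=\sigma/\sqrt n$. Then $\eta=\zeta Z$, where $Z$ has independent $\CN(0,1)$ coordinates in any orthonormal basis.

\subsection{Prior and Bayes Risk}
Under the prior $\sP$, the pair $(s,a)$ has an arbitrary Lebesgue density $f$. The phases are uniform and independent of each other and of $(s,a)$. The density does not depend on $\eps$, $n$ or $\sigma$. For a fixed index $j$ the risk is
\[
R_j=\inf_{\widehat\tau_j}\E|\widehat\tau_j(Y)-\tau_j|^2 .
\]
The priors of \cite[Theorem~1]{wen} are included after rescaling $\eps$. We put
\[
d_k=\prod_{i\ne k}(s_k-s_i),\qquad W_k=a_k^{-2}|d_k|^{-3},\qquad m_l=\sum_kc_ks_k^l .
\]

\subsection{Response Condition}
Let $g_l=\partial_\tau^l\psi(\cdot,\tau_0)/l!$, and let $\Pi$ be the orthogonal projection onto the complex span of $g_0,\dots,g_{2K-1}$. The following is \cite[Assumption~1]{wen}.

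\begin{assumption}
\label{ass}
On $|\tau-\tau_0|<r_0$ the curve $\tau\mapsto\psi(\cdot,\tau)$ is $C^{2K}$, and its derivatives of orders $0,\dots,2K$ have norm at most $A_\psi$. The Gram matrix of $g_0,\dots,g_{2K-1}$ is at least $\lambda_0I$. The positive constants $r_0,A_\psi,\lambda_0$ are common to all sampling designs considered.
\end{assumption}

We call the response \emph{holomorphic} if the curve also extends holomorphically, with norm at most $A_\psi$, to the complex disc $|\tau-\tau_0|<r_0$. Line spectra on a bounded band and Gaussian kernels are examples. The design enters our results only through
\[
h_l=\operatorname{dist}^2\bigl(g_l,\operatorname{span}_\C\{g_0,\dots,g_{l-1}\}\bigr)\in[\lambda_0,A_\psi^2].
\]

\subsection{Moment Experiments}
For a finite measure $\mathsf Q$ on configurations and an observation $O$, put $\mmse_{\mathsf Q}(s_j\mid O)=\inf_\phi\int\E(s_j-\phi(O))^2\,d\mathsf Q$. With an independent $Z_0\sim\CN(0,1)$, define
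\[
V_l(\gamma)=\mmse_{\sP}\bigl(s_j\mid m_0,\dots,m_{l-1},\ \sqrt\gamma\,m_l+Z_0\bigr).
\]

For even $K$ we need one more experiment. Write $\varphi_{-j}=(\varphi_k)_{k\ne j}$. For almost every $(s,\varphi_{-j})$ there is, up to sign, a unique complex polynomial $F$ of degree $r-1$, with leading coefficient of modulus one, such that
\begin{equation}
\label{eq:F}
\Ree\bigl(e^{i\varphi_k}F(s_k)\bigr)=0
\end{equation}
for all $k\ne j$. Moreover $F(s_j)\ne0$ (Lemma~\ref{lem:pairs}). Draw $(s,a,\varphi_{-j})$ from the prior, and draw $\varphi_j$ uniformly from the two solutions of~\eqref{eq:F} with $k=j$. Give the result the weight $|d_j|/(\pi|F(s_j)|^2)$. This defines a finite measure $\sP^\circ$ on degenerate configurations (Lemma~\ref{lem:degenerate}). Put
\[
U(\gamma)=\mmse_{\sP^\circ}\bigl(s_j\mid m_0,\dots,m_N,\ \sqrt\gamma\,m_{N+1}+Z_0\bigr).
\]
The functions $V_l$ and $U$ depend only on $K$, $j$ and $f$.

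\subsection{Prony Coordinates}
Let $\mathcal P$ be the set of monic polynomials of degree $K$ with all roots in $[-1,1]$. For a holomorphic response we may instead let $\mathcal P$ be the larger box of real polynomials $t^K+\sum_{l<K}p_lt^l$ with $|p_l|\le\binom Kl$.

For $\xi=(M,\omega)\in\C^K\times\mathcal P\subset\R^{3K}$, let $\Lambda_\xi$ be the linear functional with $\Lambda_\xi(t^l)=M_l$ for $l<K$ that kills every function vanishing at the roots of $\omega$, with multiplicity. Put $m_l(\xi)=\Lambda_\xi(t^l)$ and $\mu_\xi=\Lambda_\xi\psi(\cdot,\tau_0+\eps t)$. We identify a configuration $x$ with $\xi=((m_l)_{l<K},\prod_k(t-s_k))$, for which $\Lambda_\xi=\sum_kc_k\delta_{s_k}$.

A tangent vector is $v=(v_0,\dots,v_{K-1},\dot\omega)$, where $v_l\in\C$ and $\dot\omega$ is a real polynomial of degree below $K$. For $q<K$ define
\[
y_q(v)=v_q,\qquad y_{K+q}(v)=-\Lambda_\xi(t^q\dot\omega),\qquad\text{and put}\quad
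\cL_\xi v=\sum_{l<2K}\eps^ly_l(v)g_l .
\]

\section{Main Results}
\label{sec:results}

\subsection{The Leading Term}

\begin{theorem}[Exact Bayes risk under uniform phases]
\label{thm:main}
Fix $K\ge2$, $j\le K$ and $f$. Consider any sequence of scales $\eps\to0$, noise levels $\zeta>0$ and designs satisfying Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] Let $0\le l\le N$. If $h_l\eps^{2l}/\zeta^2\to\gamma\in[0,\infty)$, and either $l=0$ or $\zeta/\eps^{l-1}\to0$, then
\[
R_j\sim\eps^2V_l(\gamma).
\]
\item[(b)] Let $K$ be even and $\E W_k^{1/2}<\infty$ for all $k$. If $\zeta/\eps^N\to0$ and $h_{N+1}\eps^{2N+2}/\zeta^2\to\gamma\in[0,\infty)$, then
\[
R_j\sim\frac{\zeta\,\eps^{3-3K/2}}{\sqrt{h_N}}\int_\R U(b^2+\gamma)\,db .
\]
\item[(c)] Let $\zeta/\eps^{N^+}\to0$. If $\E W_k<\infty$ for all $k$, then
\begin{equation}
\label{eq:low}
R_j\sim\frac{\E W_j}{2\sqrt{h_Nh_{N^+}}}\,\frac{\zeta^2}{\eps^{3K-3}} .
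\end{equation}
If $\E W_j=\infty$, then $R_j\,\eps^{3K-3}/\zeta^2\to\infty$.
\end{enumerate}
The constants in (a), (b) and~\eqref{eq:low} are finite and positive.
\end{theorem}

\begin{proof}See Section~\ref{sec:closing}.\end{proof}

These regimes cover all noise levels. Suppose first that $\zeta/\eps^N$ does not tend to zero, and take the least $l$ for which $\zeta/\eps^l$ does not. Then a subsequence satisfies (a). If $\zeta/\eps^N\to0$, then (c) holds or a subsequence satisfies (b). Under the hypotheses of \cite[Theorem~1]{wen} every $W_k$ is bounded, so all three parts apply.

\begin{corollary}[Range of the parity law]
\label{cor:iff}
We have $R_j\asymp\Psi_K(\eps,\zeta)$ for all $j$, uniformly over small $\eps$, all $\zeta>0$ and all designs, if and only if $\E W_k<\infty$ for all $k$. The constants and the threshold on $\eps$ may depend on $f$.
\end{corollary}

\begin{proof}
Assume the moments are finite. If the comparison failed, $R_j/\Psi_K$ would tend to $0$ or $\infty$ along a sequence with $\eps\to0$. A subsequence lies in one of the three regimes, and there Theorem~\ref{thm:main} has the order $\Psi_K$. The converse is the last claim of part (c).
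\end{proof}

\subsubsection{Implications}
\begin{itemize}
\item \emph{The plateau is a staircase.} For $1\le l\le N$ and $\eps^l\ll\zeta\ll\eps^{l-1}$, part (a) gives $R_j\sim\eps^2\,\E\operatorname{Var}(s_j\mid m_0,\dots,m_{l-1})$. The moments become known one at a time.
\item \emph{The linear range.} For even $K$ and $\eps^{N+1}\ll\zeta\ll\eps^N$, the constant is $h_N^{-1/2}\int U(b^2)\,db$. It involves the prior along whole curves of degenerate configurations.
\item \emph{Line spectra.} Let $\psi(w,\tau)=e^{i\pi w\tau}$ on a uniform grid in $[-1/2,1/2]$, with $n\to\infty$. The norms of the Legendre polynomials give $h_l\to\pi^{2l}(l!)^2/\{(2l+1)((2l)!)^2\}$. For two sources, \eqref{eq:low} becomes
\[
R_j\sim720\sqrt{35}\,\pi^{-5}\,\frac{\sigma^2}n\,\E\bigl[a_j^{-2}|\tau_2-\tau_1|^{-3}\bigr].
\]
\end{itemize}

\subsubsection{Gaussian Coefficients}
For Rayleigh moduli, $\E a_k^{-1}<\infty$ but $\E a_k^{-2}=\infty$. The low-noise law then changes.

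\begin{proposition}[Gaussian coefficients]
\label{prop:gauss}
Let the $c_k$ be independent $\CN(0,1)$ variables. Let $s$ be independent of them, with a density such that $\E|d_k|^{-3}<\infty$ for all $k$. If $\eps\to0$ and $\zeta/\eps^{N^+}\to0$, then
\[
R_j\sim\frac{\E|d_j|^{-3}}{\sqrt{h_Nh_{N^+}}}\,\frac{\zeta^2}{\eps^{3K-3}}\,\log\frac{\eps^{N^+}}\zeta .
\]
\end{proposition}

\begin{proof}See Appendix~\ref{app:gauss}.\end{proof}

Parts (a) and (b) of Theorem~\ref{thm:main} apply to this prior unchanged, so its leading term is also known at every noise level.

\subsection{An Iteration That Attains the Risk}
Start from $\xi^0=(0,t^K)$ and put
\begin{equation}
\label{eq:iteration}
\xi^{i+1}\in\argmin_{\xi\in\C^K\times\mathcal P}\bigl\|\Pi(Y-\mu_{\xi^i})-\cL_{\xi^i}(\xi-\xi^i)\bigr\| .
\end{equation}
The minimizer is chosen measurably \cite{brown}. Stop after $i_0+1$ steps, where
\[
i_0=\bigl\lceil2\log_+(\|\Pi Y\|/\zeta)/\log(1/\eps)\bigr\rceil .
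\]
Let $\widehat s_j$ be the $j$th smallest real part of the roots of the final polynomial, clipped to $[-1,1]$. Put $\widehat\tau_j=\tau_0+\eps\widehat s_j$.

\begin{theorem}[Global convergence and efficiency]
\label{thm:alg}
For every $f$, all $\eps\le\eps_0$ and all $\zeta>0$,
\begin{equation}
\label{eq:alg}
\E|\widehat\tau_j-\tau_j|^2\le C\sum_{k=1}^K\E\,\Psi_K\bigl(\eps,\zeta W_k^{1/2}\bigr),
\end{equation}
where $C$ and $\eps_0$ do not depend on $f$. In the settings of~\eqref{eq:low} and Proposition~\ref{prop:gauss}, $\E|\widehat\tau_j-\tau_j|^2\sim R_j$.
\end{theorem}

\begin{proof}See Section~\ref{sec:closing} and Appendix~\ref{app:gauss}.\end{proof}

By~\eqref{eq:alg}, the estimator has the optimal order in each regime of Theorem~\ref{thm:main}, under the moment condition of that regime. For a holomorphic response take $\mathcal P$ to be the box. Each step then needs one evaluation of the model and one box-constrained linear least-squares fit in $3K$ real unknowns. For a response that is only $C^{2K}$, the constraint set in~\eqref{eq:iteration} is not convex.

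\section{Related Works}
\label{sec:related}

The closest work is \cite{wen}, which proves~\eqref{eq:Psi}. We take from it the comparison of finite differences with tangents in Prony coordinates, the affine moment fibers, the information ellipse and the polynomial $F$. That paper computes the determinant of the ellipse for separated nodes in a model norm, and uses it to obtain orders. We evaluate the ellipse in the actual norm and bound its averages without a gap. We also replace the two-point lower bounds by limits of the posterior. All facts needed from \cite{wen} are proved again below.

The Cram\'er--Rao bound for close sources was studied by Lee \cite{lee} and Dilavero\u{g}lu \cite{dila}. Swingler \cite{swingler} observed an inverse-cube law for its phase average with two sinusoids. Equation~\eqref{eq:low} gives the constant for every $K$, and gives it for the MMSE itself. Under bounded noise, minimax rates are known \cite{bgy}, as are phase-dependent limits for two sources \cite{he}. Prony's method \cite{katz} and ESPRIT \cite{huang} attain the worst-case exponent $2K-2$. These results do not concern the average over phases.

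For a fixed scalar Gaussian channel, Wu and Verd\'u \cite{wu} found the low-noise MMSE without assuming a smooth density. Our Lemma~\ref{lem:posterior} is of Bernstein--von Mises type \cite{vdv}, but it allows directions in which the posterior does not concentrate. Iterating in the coefficients of the annihilating polynomial is a classical idea \cite{bresler,osborne}; our contribution is the global guarantee for a cluster. We also use the Gershgorin inclusion of polynomial roots \cite{carstensen} and a two-polynomial recursion from rational interpolation \cite{vanbarel}.

\section{Analysis}
\label{sec:analysis}

Seen from the true configuration, the model is linear up to a relative error $O(\eps)$. This identifies the limit of the posterior at each point. A localization inequality and the phase averages then allow us to integrate these limits.

\subsection{Key Lemmas}

\subsubsection{Linearization and Inversion}
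The first lemma is essentially \cite[Section~V-A]{wen}.

\begin{lemma}
\label{lem:linear}
Let $\xi,\tilde\xi\in\C^K\times\mathcal P$, $v=\tilde\xi-\xi$ and $l<2K$.
\begin{enumerate}
\item[(a)] $\|\mu_{\tilde\xi}-\mu_\xi-\cL_\xi v\|\le C\eps\|\cL_\xi v\|$ and $\eps^l|m_l(\tilde\xi)-m_l(\xi)|\le C\|\mu_{\tilde\xi}-\mu_\xi\|$.
\item[(b)] The moments $z=(m_k)_{k<l}$ agree at $\xi$ and $\tilde\xi$ if and only if $y_k(v)=0$ for all $k<l$. In that case $m_l(\tilde\xi)-m_l(\xi)=y_l(v)$.
\item[(c)] Where $(y_k)_{k<l}$ maps onto $\C^l$, we have $d\xi=\mathcal J(z)\,dz\,d_z\xi$ for some function $\mathcal J$. Here $d_z\xi$ is Lebesgue measure on the affine fiber over $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Interpolate $t\mapsto\psi(\cdot,\tau_0+\eps t)$ at the $2K$ roots of $\omega\tilde\omega$. The functional $\Lambda_{\tilde\xi}-\Lambda_\xi$ kills the remainder. A divided difference of order $l$ is an average of the $l$th derivative divided by $l!$ \cite{deboor}. Hence the Newton coefficients are $\eps^l(g_l+O(\eps))$. The coefficients have the same form in any basis of monic polynomials $B_l$ of degrees $0,\dots,2K-1$ with bounded coefficients.

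Take $B_q=t^q$ and $B_{K+q}=t^q\tilde\omega$ for $q<K$. Then $(\Lambda_{\tilde\xi}-\Lambda_\xi)B_l=y_l(v)$, and the Gram bound gives the first claim of (a). The monomial basis gives the second. The two bases differ by a unit triangular matrix, which proves (b). It also shows that the differential of $z$ is $(y_k)_{k<l}$ followed by a map of determinant one. Since $(y_k)_{k<l}$ depends on $\xi$ only through $z$, the coarea formula gives (c).
\end{proof}

At a configuration $x$, the differential of $s_k$ is $\ell_k(v)=-\dot\omega(s_k)/d_k$. We have
\begin{equation}
\label{eq:ell}
\dot\omega=-\sum_k\ell_k(v)\frac{\omega}{t-s_k},\qquad
y_{K+q}(v)=\sum_kc_kd_k\ell_k(v)s_k^q .
\end{equation}
In particular $\cL_x$ is injective. Define
\[
I_k(x)=\min_{\ell_k(v)=1}\|\cL_xv\|^2,\qquad\sw(x)=\min\bigl\{1,\ \zeta\max_kI_k^{-1/2}\bigr\}.
\]
By Lemma~\ref{lem:linear}(a), $\zeta^2/(2I_k)$ is the Cram\'er--Rao bound for $s_k$ up to a factor $1+O(\eps)$. By~\eqref{eq:ell},
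\begin{equation}
\label{eq:omega}
|\dot\omega|\le C\,\sw(x)\|\cL_xv\|/\zeta\qquad\text{if }\sw(x)<1 .
\end{equation}

\begin{lemma}[Inverse bound without a gap]
\label{lem:inverse}
Let $\tilde\xi\in\C^K\times\mathcal P$. Let $\tilde s_j$ be the $j$th smallest real part of the roots of $\tilde\omega$, clipped to $[-1,1]$. Then
\[
|\tilde s_j-s_j|\le C\bigl(1+\|\mu_{\tilde\xi}-\mu_x\|/\zeta\bigr)\sw(x).
\]
If $\tilde\omega-\omega\to0$ while $s$ stays in a compact set of admissible nodes, then $\tilde s_j-s_j=(1+o(1))\ell_j(\tilde\xi-\xi)$.
\end{lemma}

\begin{proof}
Let $\ell=(\ell_k(\tilde\xi-\xi))_k$. By~\eqref{eq:ell}, $\tilde\omega$ is the characteristic polynomial of $\operatorname{diag}(s)+\ell\mathbf1^T$. Gershgorin's theorem places its roots in the discs with centers $s_k$ and radius $K\|\ell\|_\infty$. Each connected component of their union contains as many roots as centers. The components project to disjoint real intervals of length at most $2K^2\|\ell\|_\infty$. Thus $|\tilde s_j-s_j|\le\min\{2,2K^2\|\ell\|_\infty\}$. Now use $|\ell_k|\le\|\cL_x(\tilde\xi-\xi)\|I_k^{-1/2}$ and Lemma~\ref{lem:linear}(a).

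In the last claim the roots of $\tilde\omega$ are eventually real and simple. It follows from $\prod_k(s_j-\tilde s_k)=\tilde\omega(s_j)=-d_j\ell_j$.
\end{proof}

\subsubsection{Localization}
We allow $f$ to have any finite mass and write $\sR_f=\mmse_{\sP}(s_j\mid Y)$, so that $R_j=\eps^2\sR_f$. This quantity is increasing in $f$. Let $x'$ be drawn from the posterior given $Y$. Then
\[
\sR_f=\int\mathcal R(x)\,\sP(dx),\qquad\mathcal R(x)=\tfrac12\E_x(s_j'-s_j)^2 .
\]
We call $\mathcal R(x)$ the local risk.

\begin{lemma}[Localization and continuity]
\label{lem:local}
For every Borel set $B$ and all $f,\tilde f$,
\begin{align}
\int_B\mathcal R\,d\sP&\le C\Bigl(\int_B\sw^2d\sP\Bigr)^{1/2}\Bigl(\int\sw^2d\sP\Bigr)^{1/2},\label{eq:local}\\
|\sR_f-\sR_{\tilde f}|&\le C\Bigl(\int\sw^2d|\sP-\tilde\sP|\Bigr)^{1/2}\Bigl(\int\sw^2d(\sP+\tilde\sP)\Bigr)^{1/2}.\label{eq:cont}
\end{align}
\end{lemma}

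\begin{proof}
By homogeneity let $\sP$ be a probability measure. Put $Z'=(Y-\mu_{x'})/\zeta$. The pairs $(x,Z)$ and $(x',Z')$ have the same law, and $x$ is independent of $Z$. Lemma~\ref{lem:linear}(a) gives $\|\mu_{x'}-\mu_x\|\le2\zeta(\|\Pi Z\|+\|\Pi Z'\|)$. Apply Lemma~\ref{lem:inverse} once at $x$ and once at $x'$, and multiply:
\[
(s_j'-s_j)^2\le C\,\sw(x)(1+\|\Pi Z\|)^2\;\sw(x')(1+\|\Pi Z'\|)^2 .
\]
The Cauchy--Schwarz inequality gives~\eqref{eq:local}.

For~\eqref{eq:cont}, compare both priors with their minimum. It then suffices to treat $\sP=\tilde\sP+\sP_1$ with $\sP_1\ge0$. Attach to each draw the label of its component. Given $Y$, let $p\le1$ be the posterior probability of the component $\tilde\sP$, and let $V$ be the posterior variance of $s_j$ within it. Pairs $(x,x')$ with both labels in this component contribute $\E[p^2V]\le\E[pV]=\sR_{\tilde f}$. The other pairs are bounded by the proof of~\eqref{eq:local}, with $B$ the event of the other label.
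\end{proof}

\subsubsection{Limits of the Posterior}
The map $(s,c)\mapsto\xi$, with $c$ ranging over all of $\C^K$, is a diffeomorphism onto an open set $\Xi\subset\R^{3K}$. Let $\rho$ be the prior density of $\xi$. Put $Q_\eps(v)=\|\cL_xv\|^2/\zeta^2$. We say that $Q_\eps$ converges to $Q:\R^{3K}\to[0,\infty]$ if two conditions hold. First, $\liminf Q_\eps(v_\eps)\ge Q(v)$ whenever $v_\eps\to v$. Second, for each $v$, $Q_\eps(v_\eps)\to Q(v)$ for some $v_\eps\to v$.

\begin{lemma}
\label{lem:posterior}
Let $\rho$ be continuous with compact support in $\Xi$. Let $\eps\to0$, and let the true configuration tend to $\xi^*\in\Xi$ with $\rho(\xi^*)>0$.
\begin{enumerate}
\item[(a)] Suppose that $Q_\eps$ converges to the form that equals $\gamma|y_l(v)|^2$ on a subspace $E$ and $\infty$ off $E$. Then $\mathcal R(x)$ tends to the local risk at $v=0$ of the following experiment. The parameter $v\in E$ has density proportional to $\rho(\xi^*+v)$, the target is $s_j(\xi^*+v)$, and the observation is $\sqrt\gamma\,y_l(v)+Z_0$.
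\item[(b)] If $\sw(x)\to0$ and $\zeta/\eps^{K-1}\to0$, then $\mathcal R(x)\ge(1-o(1))\zeta^2/(2I_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}See Appendix~\ref{app:posterior}.\end{proof}

\begin{lemma}[Error of the iteration]
\label{lem:iteration}
For every configuration, $\E_x(\widehat s_j-s_j)^2\le C\sw(x)^2$. If $\eps\to0$ and $\sw(x)\to0$ while $s$ stays in a compact set of admissible nodes, then $\E_x(\widehat s_j-s_j)^2\le\zeta^2/(2I_j)+o(\sw(x)^2)$.
\end{lemma}

\begin{proof}See Appendix~\ref{app:iteration}.\end{proof}

\subsection{Information and Its Phase Averages}
The four lemmas of this subsection are proved in Appendices~\ref{app:phase} and~\ref{app:degenerate}. For $S\subset\{1,\dots,K\}$, let $\mathcal F_S^m$ be the real space of complex polynomials of degree below $m$ that satisfy~\eqref{eq:F} for $k\in S$. Call $S$ \emph{generic} at $(s,\varphi)$ if $\dim\mathcal F_S^m=\max\{0,2m-|S|\}$ for all $m$.

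\begin{lemma}
\label{lem:pairs}
Genericity of $S$ is an open condition. For each $s$ it holds for almost all phases. If $S$ is generic, there are polynomials $F_1,F_2$ satisfying~\eqref{eq:F} on $S$, with degrees $\lfloor|S|/2\rfloor,\lceil|S|/2\rceil$ and leading coefficients $\su,i\su$, where $|\su|=1$. They satisfy
\begin{equation}
\label{eq:det}
\Imm\bigl(\overline{F_1(t)}F_2(t)\bigr)=\prod_{k\in S}(t-s_k),\qquad t\in\R .
\end{equation}
If in addition $|S|$ is even and $k\notin S$, then $S\cup\{k\}$ is generic for every value of $\varphi_k$.
\end{lemma}

For even $K$ and $S=\{j\}^c$ we have $F=F_1$. Write $\|F\|_1$ for the $\ell^1$ norm of its coefficients. Fix increasing compact sets $\mathcal K_m$ whose interiors exhaust the set of $(s,\varphi_{-j})$ at which $\{j\}^c$ is generic.

\begin{lemma}[The ellipse]
\label{lem:ellipse}
There are $\kappa_+\ge\kappa_->0$ and $\varphi_\eps$, independent of $a$ and $\varphi_j$, such that
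\begin{equation}
\label{eq:ellipse}
I_j=\eps^{2K}a_j^2d_j^2(\kappa_+\sin^2\vartheta+\kappa_-\cos^2\vartheta),\qquad\vartheta=\varphi_j-\varphi_\eps .
\end{equation}
\begin{enumerate}
\item[(a)] For all nodes and phases, $\sqrt{\kappa_+\kappa_-}\ge c\eps^{K-1}|d_j|$. For even $K$ and generic $\{j\}^c$, also $\kappa_+\ge c\eps^{K-2}|F(s_j)|^2/\|F\|_1^2$.
\item[(b)] Uniformly on $\mathcal K_m$ as $\eps\to0$, $\sqrt{\kappa_+\kappa_-}\sim\sqrt{h_Nh_{N^+}}\,\eps^{K-1}|d_j|$. For odd $K$, $\kappa_\pm\asymp\eps^{K-1}$. For even $K$, $\kappa_+\sim h_N\eps^{K-2}|F(s_j)|^2$ and $\Ree(e^{i\varphi_\eps}F(s_j))\to0$.
\item[(c)] On $\mathcal K_m$, $I_k\ge c_ma_k^2\eps^{2N^+}$ for all $k$ and $\varphi_j$. For even $K$, also $a_k^2/I_k\le C_m(a_j^2/I_j+\eps^{-2N})$.
\item[(d)] For even $K$ and all nodes, $\E_{\varphi_{-j}}\bigl[\|F\|_1^2/|F(s_j)|^2\bigr]\le C/|d_j|$.
\end{enumerate}
\end{lemma}

Integrating~\eqref{eq:ellipse} over the target phase gives
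\begin{equation}
\label{eq:mean}
\E_{\varphi_j}\frac{\zeta^2}{2I_j}=\frac{\zeta^2}{2\eps^{2K}a_j^2d_j^2\sqrt{\kappa_+\kappa_-}}
\sim\frac{\lambda\theta\,W_j}{2\sqrt{h_Nh_{N^+}}}\qquad\text{uniformly on }\mathcal K_m .
\end{equation}

\begin{lemma}[Domination and tightness]
\label{lem:averages}
For all $(s,a)$ and all $k$,
\begin{equation}
\label{eq:dom}
\E_\varphi[\zeta^2/I_k]\le C\lambda\theta W_k,\qquad
\E_\varphi\min\{1,\zeta^2/I_k\}\le C\lambda W_k^{1/2}.
\end{equation}
For fixed $(s,a)$, along any sequence with $\eps\to0$,
\[
\lim_{m\to\infty}\limsup\,(\lambda\theta)^{-1}\E_\varphi[\zeta^2/I_k;\mathcal K_m^c]=0 .
\]
For even $K$, also $\lim_{m\to\infty}\limsup\lambda^{-1}\E_\varphi[\min\{1,\zeta^2/I_k\};\mathcal K_m^c]=0$.
\end{lemma}

\begin{lemma}[The degenerate measure]
\label{lem:degenerate}
Let $K$ be even. The mass of $\sP^\circ$ is at most $C\|f\|_1$. At $\sP^\circ$-almost every $\xi$, the common kernel of $y_0,\dots,y_N$ is spanned by a vector $e$ with
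\[
\ell_j(e)=1,\qquad|y_{N+1}(e)|=a_jd_j^2/|F(s_j)| .
\]
The conditional law of $\sP^\circ$ given $m_0,\dots,m_N$ has density proportional to $\rho$ on the line $\xi+\R e$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:alg}}
\label{sec:closing}
Lemma~\ref{lem:iteration} and~\eqref{eq:dom} give~\eqref{eq:alg}. Let $\mathcal G_m$ be the set of configurations with $(s,\varphi_{-j})\in\mathcal K_m$ and $a\in[1/m,m]^K$. Call $f$ \emph{regular} if it is continuous with compact support in the open set of admissible $(s,a)$. Then $\rho$ satisfies the hypothesis of Lemma~\ref{lem:posterior}. Regular functions are dense in each weighted $L^1$ space used below.

\subsubsection{Part (a)}
Replacing $f$ by $\tilde f$ changes $\sR_f$ and $V_l(\gamma)$ by at most $4\|f-\tilde f\|_1$. So we may take $f$ regular. Fix $x$ with $f(s,a)>0$ and $\{j\}^c$ generic. Since $\mathcal F_{\{j\}^c}^{N-K}=0$, \eqref{eq:ell} shows that $(y_k)_{k<l}$ maps even the hyperplane $\ell_j=0$ onto $\C^l$. Hence this map is onto, and $\ell_j$ does not vanish on its kernel $E$.

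In the Gram--Schmidt basis of $g_0,g_1,\dots$, the $k$th coordinate of $\cL_xv/\zeta$ is
\[
(\eps^k/\zeta)\bigl\{\sqrt{h_k}\,y_k(v)+O(\eps|v|)\bigr\}.
\]
For $k<l$ the prefactor tends to infinity, so the limit form is infinite off $E$. For $v\in E$, surjectivity lets us cancel these $l$ coordinates by changing $v$ by $O(\eps)$. The squared modulus of coordinate $l$ tends to $\gamma|y_l(v)|^2$, and the later coordinates tend to zero. Thus Lemma~\ref{lem:posterior}(a) applies.

By Lemma~\ref{lem:linear}(b,c), its limit experiment is the one defining $V_l(\gamma)$, conditioned on $m_0,\dots,m_{l-1}$. Bounded convergence gives $\sR_f\to V_l(\gamma)$.

For any $f$, the conditional law on almost every fiber is absolutely continuous, and $s_j$ has a nonzero differential along the fiber almost everywhere. The Gaussian observation leaves the posterior equivalent to this law. Hence $V_l(\gamma)>0$. The same argument and Lemma~\ref{lem:degenerate} give $U>0$.

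\subsubsection{Part (b)}
Take $\vartheta$ modulo $\pi$ in $(-\pi/2,\pi/2]$, and define $b$ by
\[
\vartheta=\frac{\lambda|d_j|}{\sqrt{h_N}\,|F(s_j)|^2}\,b .
\]
Fix $(s,a,\varphi_{-j})$, $b$ and one of the two half circles of $\varphi_j$. By Lemma~\ref{lem:ellipse}(b), $x$ tends to one of the two degenerate configurations $x^*$ used to define $\sP^\circ$. The prior has density $1/(2\pi)$ in $\vartheta$ on each half circle. In the variables $(x^*,b)$ it therefore equals $\lambda h_N^{-1/2}\,\sP^\circ(dx^*)\,db$. Lemmas~\ref{lem:ellipse}(b) and~\ref{lem:degenerate} give
\[
I_j(x)/\zeta^2\to(b^2+\gamma)\,|y_{N+1}(e)|^2 .
\]

If $Q_\eps(v_\eps)$ is bounded, then $y_k(v_\eps)\to0$ for $k\le N$, because $\lambda\to0$. So the limit form is infinite off $\R e$. The map $(y_0,\dots,y_N,\ell_j)$ is injective at $x^*$, so the minimizers defining $I_j(x)$ tend to $e$. Also $Q_\eps(v)\ge\ell_j(v)^2I_j/\zeta^2$ for every $v$. Hence $Q_\eps$ converges to $(b^2+\gamma)|y_{N+1}|^2$ on $\R e$.

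Let $f$ be regular. By Lemmas~\ref{lem:posterior}(a), \ref{lem:linear}(b) and~\ref{lem:degenerate}, $\mathcal R(x)$ tends to the local risk $\mathcal R^\circ(x^*,b)$ of the experiment defining $U(b^2+\gamma)$. In particular $\int\mathcal R^\circ(x^*,b)\,\sP^\circ(dx^*)=U(b^2+\gamma)$.

It remains to integrate. Let $B_{m,L}$ be the complement of $\mathcal G_m\cap\{|b|\le L\}$. For any $f$ satisfying the hypothesis of (b), put
\[
\eta_{m,L}(f)=\limsup\lambda^{-1}\int_{B_{m,L}}\sw^2\,d\sP .
\]
On $\mathcal G_m$, Lemma~\ref{lem:ellipse}(b,c) gives $\sw^2\le C_m(b^{-2}+\lambda^2)$. So $\mathcal G_m\cap\{|b|>L\}$ contributes at most $C_m/L$ to $\eta_{m,L}$. By Lemma~\ref{lem:averages} and dominated convergence, the contribution of $\mathcal G_m^c$ vanishes as $m\to\infty$. Thus $\lim_m\lim_L\eta_{m,L}(f)=0$.

For regular $f$, bounded convergence, \eqref{eq:local} and~\eqref{eq:dom} show that every limit point of $\sqrt{h_N}\,\sR_f/\lambda$ lies in
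\[
\int_{-L}^L\int_{\mathcal G_m}\mathcal R^\circ\,d\sP^\circ\,db+\bigl[0,\ C_f\sqrt{\eta_{m,L}(f)}\,\bigr],
\qquad C_f^2=C\sum_k\|fW_k^{1/2}\|_1 .
\]
Let $L\to\infty$ and then $m\to\infty$. This gives $\sqrt{h_N}\,\sR_f/\lambda\to\Phi_f:=\int U(b^2+\gamma)\,db<\infty$. It also gives
\begin{equation}
\label{eq:tail}
\int_{|b|>L}U(b^2+\gamma)\,db\le C_f\sqrt{\eta_{m,L}(f)} .
\end{equation}

For general $f$, choose regular $f_i$ with $\|(f-f_i)(1+\sum_kW_k^{1/2})\|_1\to0$. By~\eqref{eq:cont} and~\eqref{eq:dom}, $|\sR_f-\sR_{f_i}|/\lambda\to0$ uniformly in $\eps$ and $\zeta$. The mass bound of Lemma~\ref{lem:degenerate}, applied to $|f-f_i|$, shows that the functions $U$ of $f_i$ converge uniformly to that of $f$. By~\eqref{eq:dom}, $\limsup_i\eta_{m,L}(f_i)\le\eta_{m,L}(f)$. So~\eqref{eq:tail} controls the tails as $i\to\infty$, and $\Phi_{f_i}\to\Phi_f<\infty$. This proves (b).

\subsubsection{Part (c)}
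Here $\theta\to0$, and Lemma~\ref{lem:ellipse}(c) gives $\sw\le C_m\theta$ on $\mathcal G_m$. Lemma~\ref{lem:iteration} therefore yields
\begin{equation}
\label{eq:upper}
\E(\widehat s_j-s_j)^2\le\E\bigl[\zeta^2/(2I_j);\mathcal G_m\bigr]+o(\E\sw^2)+C\,\E[\sw^2;\mathcal G_m^c].
\end{equation}
Divide by $\lambda\theta$, take the upper limit, and let $m\to\infty$. By Lemma~\ref{lem:averages} the last two terms vanish. By~\eqref{eq:mean} the first term gives the constant in~\eqref{eq:low}. So the risk of the iteration, and hence $R_j$, is asymptotically at most the right side of~\eqref{eq:low}.

For regular $f$, Lemma~\ref{lem:posterior}(b) holds uniformly on the compact set $\mathcal G_m\cap\{f\ge1/m\}$. Integrate it, use~\eqref{eq:mean}, and let $m\to\infty$. This gives the matching lower bound. For general $f$, approximate with the weight $1+\sum_kW_k$ and use~\eqref{eq:cont} and~\eqref{eq:dom}.

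If $\E W_j=\infty$, apply~\eqref{eq:low} to $f\,1\{\max_kW_k\le m\}\le f$ and let $m\to\infty$. This proves Theorem~\ref{thm:main}. It also proves Theorem~\ref{thm:alg}, except for the Gaussian case treated in Appendix~\ref{app:gauss}.

\section{Discussion}
\label{sec:discussion}

The leading term of the MMSE is now known at every noise level for every prior with independent uniform phases and a node--modulus density for which the parity law~\eqref{eq:Psi} holds. It is also known for the Gaussian coefficients of Proposition~\ref{prop:gauss}.

Several questions remain. Our asymptotics are for a fixed density and come with no rate of convergence. For independent uniform nodes, Theorem~\ref{thm:main}(a) applies and Corollary~\ref{cor:iff} shows that~\eqref{eq:Psi} fails, but we have not determined the risk for $\zeta\ll\eps^N$. The center, scale and source count are assumed known. Finally, Theorem~\ref{thm:alg} counts least-squares fits in exact arithmetic and does not treat rounding errors.

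\appendices

\section{Proof of Lemma~\ref{lem:posterior}}
\label{app:posterior}
It suffices to argue along subsequences. So we may assume that an orthonormal eigenbasis $(e_i)$ of $Q_\eps$ converges, and that its eigenvalues $\sigma_i^2$ converge in $[0,\infty]$. Introduce coordinates $\alpha$ by $\xi'-\xi=\sum_i\alpha_ie_i/\max\{1,\sigma_i\}$. Then
\[
D_0:=\cL_\xi(\xi'-\xi)/\zeta=\sum_i\min\{1,\sigma_i\}\,\alpha_iu_i ,
\]
with real-orthonormal $u_i$ in the range of $\Pi$. The variables $G_i=\sqrt2\langle Z,u_i\rangle$ are independent and standard normal. The posterior density of $\alpha$ is proportional to
\[
p_\eps(\alpha)=\rho(\xi')\,\mathcal E(D),\qquad D=\frac{\mu_{\xi'}-\mu_\xi}\zeta,\qquad\mathcal E(D)=e^{2\langle Z,D\rangle-\|D\|^2}.
\]
Define $p(\alpha)$ from $\rho(\xi')\mathcal E(D_0)$ by replacing $\xi,e_i,\sigma_i$ with their limits and keeping the $G_i$.

Since $\mathcal E(D)$ is a Gaussian likelihood ratio, $\E\,\mathcal E(D)=1$ and $\E|\mathcal E(D)-\mathcal E(\tilde D)|\le C\|D-\tilde D\|$. Lemma~\ref{lem:linear}(a) gives $\|D-D_0\|\le C\eps\|D_0\|$. With the continuity of $\rho$, this shows that $\E|p_\eps(\alpha)-p(\alpha)|\to0$ for each $\alpha$. On the event $\|\Pi Z\|\le L$,
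\[
\E[\mathcal E(D)\mid\Pi Z]=\mathcal E(\Pi D)\le\exp\bigl(4L\|D_0\|-\|D_0\|^2/4\bigr).
\]
Where $\rho(\xi')\ne0$, compact support gives $|\alpha|\le\|D_0\|+C_\rho$. So the expectations of $p_\eps$ and $p$ on this event have a common Gaussian majorant in $\alpha$.

Dominated convergence, followed by $L\to\infty$, shows that $\int|p_\eps-p|\,d\alpha\to0$ in probability. The variable $\int p\,d\alpha$ has a fixed law, and it is positive because $\rho(\xi^*)>0$. Hence the law of $\alpha$ converges in total variation to that of a draw from $p/\!\int p$.

(a) The limit form is finite exactly on the span of the limiting $e_i$ with $\sigma_i<\infty$, where it equals $\sum_i\sigma_i^2v_i^2$. This span is therefore $E$. The other coordinates factor out of $p$, and their contribution to $\xi'-\xi$ tends to zero in probability. So $\xi'-\xi$ converges in law to a draw from the density on $E$ proportional to
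\[
\rho(\xi^*+v)\exp\Bigl(\sqrt2\sum_i\sigma_iG_iv_i-Q(v)\Bigr).
\]
The linear term is Gaussian with variance $2Q(v)$. This density thus has the law of the posterior in the stated experiment. Since $s_j$ is bounded and continuous on $\Xi$, the claim follows.

(b) By~\eqref{eq:omega} and $|v_l|\le C\eps^{1-K}\|\cL_xv\|$, all $\sigma_i$ tend to infinity. Given $G$, the limiting $\alpha$ is $N(G/\sqrt2,I/2)$, so unconditionally it is $N(0,I)$. Moreover $\sum_i\ell_j(e_i)^2/\sigma_i^2=\zeta^2/I_j$. By the last claim of Lemma~\ref{lem:inverse}, $(s_j'-s_j)\sqrt{I_j}/\zeta$ converges in law to $N(0,1)$. Fatou's lemma completes the proof.\hfill$\square$

\section{Proof of Lemma~\ref{lem:iteration}}
\label{app:iteration}
Let $\xi$ be the truth, and put $\cL_i=\cL_{\xi^i}$, $\delta_i=\|\mu_{\xi^i}-\mu_\xi\|$ and $v=\xi^{i+1}-\xi$. Lemma~\ref{lem:linear}(a), applied at $\xi^i$, shows that the residual in~\eqref{eq:iteration} is
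\begin{equation}
\label{eq:res}
\zeta\Pi Z+E_i-\cL_iv,\qquad\|E_i\|\le C\eps\delta_i ,
\end{equation}
where $E_i$ does not depend on $v$. The choice $v=0$ is feasible, so $\|\cL_iv\|\le2\zeta\|\Pi Z\|+C\eps\delta_i$. Apply the same lemma at $\xi^i$ to both $\xi^{i+1}$ and $\xi$, and subtract:
\[
\delta_{i+1}\le(1+C\eps)\|\cL_iv\|+C\eps\delta_i\le3\zeta\|\Pi Z\|+\sqrt\eps\,\delta_i .
\]
Also $\delta_0=\|\mu_\xi\|\le2\|\Pi Y\|+2\zeta\|\Pi Z\|$. Taking $\eps_0\le1/4$, we get $\delta_i\le8\zeta(1+\|\Pi Z\|)$ for $i\ge i_0$. Lemma~\ref{lem:inverse} now gives
\begin{equation}
\label{eq:pointwise}
|\widehat s_j-s_j|\le C(1+\|\Pi Z\|)\,\sw(x),
\end{equation}
which proves the first claim.

For the second claim, fix $L$, work on the event $\|\Pi Z\|\le L$, and take $i=i_0$. The operators $\cL_i$ and $\cL_x$ differ only through the terms $\eps^{K+q}m_{q+l}$ with $q,l<K$. Lemma~\ref{lem:linear}(a) and~\eqref{eq:omega} give, for every tangent vector $v$,
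\[
\|(\cL_i-\cL_x)v\|\le C\eps\delta_i|\dot\omega|\le C_L\eps\|\cL_xv\| .
\]
So the unconstrained minimizer of the norm of~\eqref{eq:res} is unique. It satisfies $\cL_xv=\zeta\cL_x\cL_x^+Z+O_L(\eps\zeta)$, where $\cL_x^+$ is the real pseudoinverse. By~\eqref{eq:omega} its polynomial part tends to zero. As $\omega$ stays in a compact subset of the interior of $\mathcal P$, this minimizer is feasible and gives the last step.

By Lemma~\ref{lem:inverse},
\[
\widehat s_j-s_j=\zeta\,\ell_j(\cL_x^+Z)+o\bigl(\zeta/\sqrt{I_j}\bigr)
\]
uniformly on the event. The first term is centered Gaussian with variance $\zeta^2/(2I_j)\le\sw^2/2$. Off the event use~\eqref{eq:pointwise}, and let $L\to\infty$.\hfill$\square$

\section{Proofs of Lemmas~\ref{lem:pairs}--\ref{lem:averages}}
\label{app:phase}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Genericity says that the $|S|\times2m$ constraint matrix has full rank. It suffices to check $m=\lfloor|S|/2\rfloor$ and $m=\lceil|S|/2\rceil$, so the condition is open. Set $\lceil|S|/2\rceil$ of the phases to $0$ and the others to $\pi/2$. The constraints then prescribe roots of the real and imaginary parts separately, and both matrices have full rank. Their minors are analytic in the phases, which proves the first claim.

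The dimension count gives $F_1$ and $F_2$. The left side of~\eqref{eq:det} is a monic real polynomial of degree $|S|$. It vanishes at $s_k$ for $k\in S$, where $F_1$ and $F_2$ are both real multiples of $ie^{-i\varphi_k}$. This proves~\eqref{eq:det}.

For even $|S|$ and $k\notin S$, \eqref{eq:det} shows that evaluation at $s_k$ maps the real span of $F_1,F_2$ onto $\C$. The new constraint therefore cuts this span to a line, which is the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ellipse}]
Let $g_l^\perp$ be the projection of $g_l$ off $g_0,\dots,g_{K-1}$. For $z\in\C$ and real $(\beta_k)_{k\ne j}$ put
\[
\fm_q=zs_j^q+\sum_{k\ne j}\beta_ke^{i\varphi_k}s_k^q,\qquad
X(z,\beta)=\sum_{q<K}\eps^q\fm_qg_{K+q}^\perp,\qquad
\mathcal Q(z)=\min_\beta\|X(z,\beta)\|^2 .
\]
By~\eqref{eq:ell}, $I_j=\eps^{2K}a_j^2d_j^2\mathcal Q(e^{i\varphi_j})$. Diagonalizing the real quadratic form $\mathcal Q$ gives~\eqref{eq:ellipse}. For every $G=\sum_qG_qt^q\in\mathcal F_{\{j\}^c}^K$,
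\begin{equation}
\label{eq:pair}
\Ree\sum_qG_q\fm_q=\Ree\bigl(zG(s_j)\bigr).
\end{equation}

(a) Put $\|G\|_\eps=\sum_q\eps^{-q}|G_q|$. By~\eqref{eq:pair} and the Gram bound,
\[
\mathcal Q(z)\ge c\,\{\Ree(zG(s_j))\}^2/\|G\|_\eps^2 .
\]
For even $K$, the choice $G=F$ gives the bound on $\kappa_+$.

For the determinant, start with the pair $(G,H)=(1,i)$ and treat each $k\ne j$ in turn. Apply a real rotation to the pair so that $H$ satisfies~\eqref{eq:F} at $s_k$. Then multiply $G$ by $\eps(t-s_k)$. The earlier constraints are preserved, and $\Imm(\overline GH)$ is multiplied by $\eps(t-s_k)$. At the end both polynomials lie in $\mathcal F_{\{j\}^c}^K$, their norms $\|\cdot\|_\eps$ are at most $C$, and $\Imm(\overline GH)(s_j)=\eps^{K-1}d_j$. Hence $\mathcal Q(z)$ dominates a multiple of $\{\Ree(zG(s_j))\}^2+\{\Ree(zH(s_j))\}^2$. This form has determinant $\eps^{2K-2}d_j^2$.

(b) All errors below are uniform on $\mathcal K_m$. Call $\{X(0,\beta)\}$ the nuisance space, and take $F_1,F_2$ for $S=\{j\}^c$.

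\emph{Odd $K$.} Here $\fm_0,\dots,\fm_{r-1}$ are coordinates for $\beta$. Take the basis dual to their real and imaginary parts, and divide the vectors belonging to $\fm_q$ by $\eps^q$. This shows that the nuisance space is within $O(\eps)$ of $\operatorname{span}_\C\{g_K^\perp,\dots,g_{N-1}^\perp\}$.

Given $z$, choose $\beta$ so that these coordinates vanish. Then $X=\eps^r(\fm_rg_N^\perp+O(\eps|z|))$. By~\eqref{eq:pair},
\[
\Ree(\su\fm_r)=\Ree(zF_1(s_j)),\qquad\Ree(i\su\fm_r)=\Ree(zF_2(s_j)).
\]
So $z\mapsto\fm_r$ has determinant $\pm d_j$ by~\eqref{eq:det}. Thus $\mathcal Q(z)=\eps^{2r}(h_N|\fm_r|^2+O(\eps|z|^2))$, which proves the claims.

\emph{Even $K$.} For $z=0$, the vectors $(\fm_q)_{q<r}$ fill the hyperplane $\Ree\sum_qF_q\fm_q=0$. So $\fm_0,\dots,\fm_{r-2}$ and $\Imm(\su\fm_{r-1})$ are coordinates for $\beta$. As before, the nuisance space is within $O(\eps)$ of
\[
\operatorname{span}_\C\{g_K^\perp,\dots,g_{N-1}^\perp\}+\R\,i\overline\su g_N^\perp .
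\]
Put $z_1=\overline{F(s_j)}/|F(s_j)|$ and $z_2=iz_1$. For each, choose $\beta$ so that these coordinates vanish, and call the resulting vectors $X_1$ and $X_2$. Equation~\eqref{eq:pair} with $G=F$ gives
\[
X_1=\eps^{r-1}\bigl(|F(s_j)|\,\overline\su g_N^\perp+O(\eps)\bigr).
\]
For $z_2$ it gives $\fm_{r-1}=0$. The choices $G=tF$ and $G=F_2$ then give $\Ree(\su\fm_r)=0$ and $\Ree(i\su\fm_r)=-d_j/|F(s_j)|$. Hence
\begin{equation}
\label{eq:mr}
X_2=\eps^r\bigl(\fm_rg_{N+1}^\perp+O(\eps)\bigr),\qquad|\fm_r|=|d_j|/|F(s_j)| .
\end{equation}

The squared distance of $X_1$ from the nuisance space is $\mathcal Q(z_1)\sim h_N\eps^{2r-2}|F(s_j)|^2$. The nuisance space plus $\R X_1$ is within $O(\eps)$ of $\operatorname{span}_\C\{g_K^\perp,\dots,g_N^\perp\}$. So the squared distance of $X_2$ from it is asymptotic to $h_{N+1}\eps^{2r}d_j^2/|F(s_j)|^2$. The product of these two squared distances is $\kappa_+\kappa_-$. Since $\mathcal Q(z_2)=O(\eps^{2r})$, we get $\kappa_+\sim\mathcal Q(z_1)$, and the eigendirection of $\kappa_-$ tends to $\R z_2$.

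(c) Now put $\beta_k=a_kd_k\ell_k(v)$ for all $k$, so that $y_{K+q}=\sum_k\beta_ke^{i\varphi_k}s_k^q$. By genericity, $\beta_j$ and $(y_{K+q})_{q<r}$ determine $\beta$. By~\eqref{eq:pair} for $F_1,F_2$ and by~\eqref{eq:det}, $(y_{K+q})_{q\le r}$ determines $\beta_j$. These linear inversions are bounded on $\mathcal K_m$, and $|y_l|\le C\eps^{-l}\|\cL_xv\|$. Hence $|\beta|\le C_m\eps^{-N^+}\|\cL_xv\|$. For even $K$, also $|\beta|\le C_m(|\beta_j|+\eps^{-N}\|\cL_xv\|)$. Both claims follow.

(d) Fix $k\ne j$ and generic phases on $S=\{j,k\}^c$. Evaluation at a real point $t$ maps the plane $\mathcal F_S^r$ to $\C$, with determinant $\prod_{i\in S}(t-s_i)$ by~\eqref{eq:det}. Up to a real factor, $F$ is the element of this plane with value $ie^{-i\varphi_k}$ at $s_k$. For an invertible real $2\times2$ matrix $A$, the mean of $|Au|^{-2}$ over the unit circle is $1/|\det A|$. Therefore
\begin{equation}
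\label{eq:ratio}
\E_{\varphi_k}\frac{|F(s_k)|^2}{|F(s_j)|^2}=\prod_{i\ne j,k}\frac{|s_k-s_i|}{|s_j-s_i|}.
\end{equation}

Order the $2r-1$ nodes other than $s_j$. Let $\omega_1$ and $\omega_2$ be the monic polynomials whose roots are the $r$ nodes of odd rank and the $r-1$ nodes of even rank. Lagrange interpolation at the roots of $\omega_1$ gives $\|F\|_1\le C\sum|F(s_k)/\omega_1'(s_k)|$, where the sum is over these roots. With~\eqref{eq:ratio},
\[
\E_{\varphi_{-j}}\frac{\|F\|_1^2}{|F(s_j)|^2}\le\frac C{|d_j|}\sum_{\omega_1(s_k)=0}|s_j-s_k|\,\Bigl|\frac{\omega_2(s_k)}{\omega_1'(s_k)}\Bigr| .
\]
The roots interlace, so the residues of $\omega_2/\omega_1$ are positive. They sum to one, and the last sum is at most $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:averages}]
Apply Lemma~\ref{lem:ellipse} with target $k$, and write $F^{(k)}$ for its polynomial. Part (a) of that lemma and the identity in~\eqref{eq:mean} give $\E_{\varphi_k}[\zeta^2/I_k]\le C\lambda\theta W_k$. For odd $K$ we have $\lambda=\theta$, so this implies both bounds in~\eqref{eq:dom}.

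For even $K$, use $\E_\vartheta\min\{1,u^2/\sin^2\vartheta\}\le Cu$ and the bound on $\kappa_+$:
\[
\E_{\varphi_k}\min\{1,\zeta^2/I_k\}\le\frac{C\lambda\,\|F^{(k)}\|_1}{a_k|d_k|\,|F^{(k)}(s_k)|}.
\]
Lemma~\ref{lem:ellipse}(d) and the Cauchy--Schwarz inequality give the second bound in~\eqref{eq:dom}.

After normalization, these conditional bounds are integrable majorants in $\varphi_{-k}$ that do not depend on $\eps$ or $\zeta$. So it suffices to prove the two limits conditionally on almost every $\varphi_{-k}$. There are three cases.

If $k=j$, then $(s,\varphi_{-j})\in\mathcal K_m$ for large $m$. If $k\ne j$ and $K$ is even, we may assume that $\{j,k\}^c$ is generic. By Lemma~\ref{lem:pairs}, $\{j\}^c$ is then generic on the whole $\varphi_k$-circle, and this circle lies in $\mathcal K_m$ for large $m$. If $k\ne j$ and $K$ is odd, $\zeta^2/(\lambda\theta I_k)$ stays bounded on the circle by Lemma~\ref{lem:ellipse}(b). The measure of the part of the circle outside $\mathcal K_m$ tends to zero.
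\end{proof}

\section{Proof of Lemma~\ref{lem:degenerate}}
\label{app:degenerate}
The mass bound follows from Lemma~\ref{lem:ellipse}(d) and $\|F\|_1\ge1$. Let $\mathsf A$ be the real $K\times K$ matrix of the map $\dot\omega\mapsto(y_{K+q})_{q<r}$, and put $\mathsf D=\det\mathsf A$. Both are functions of $z=(m_k)_{k<N}$.

Let $\mathcal O$ be the open set of configurations at which $\{j\}^c$ is generic. On $\mathcal O$, \eqref{eq:ell} shows that $\mathsf A$ maps the hyperplane $\ell_j=0$ bijectively onto the hyperplane $\Ree\sum_qF_qy_{K+q}=0$. Hence $\mathsf D=0$ exactly when~\eqref{eq:F} holds for $k=j$. In that case the kernel of $\mathsf A$ is spanned by a polynomial $e$ with $\ell_j(e)=1$. We also write $e$ for the tangent vector $(0,e)$. Since $e^{i\varphi_j}=\pm z_2$, equation~\eqref{eq:mr} gives $|y_{N+1}(e)|=a_jd_j^2/|F(s_j)|$.

At such a point the adjugate has rank one:
\[
(\adj\mathsf A)u=\chi_0\Ree\Bigl(\sum_qF_qu_q\Bigr)e,\qquad u\in\C^r,\quad\chi_0\ne0 .
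\]
The number $c_jF(s_j)$ is purely imaginary, so Jacobi's formula gives
\[
|\partial_{\varphi_j}\mathsf D|=\bigl|\chi_0\Ree\bigl(ic_jd_jF(s_j)\bigr)\bigr|=|\chi_0|\,a_j|d_j|\,|F(s_j)|\ne0 .
\]
Put $\chi=|\chi_0y_{N+1}(e)|=|\partial_{\varphi_j}\mathsf D|\,|d_j|/|F(s_j)|^2$. This is the norm of $y_{N+1}\circ\adj\mathsf A$ on the last complex coordinate of $u$. It is therefore a function of $m_0,\dots,m_N$.

Let $\delta(\mathsf D)$ denote surface measure on $\{\mathsf D=0\}$ divided by $|\nabla\mathsf D|$. Integrating in $\varphi_j$ shows that $\sP^\circ=\chi\,1_{\mathcal O}\,\rho\,\delta(\mathsf D)\,d\xi$. By Lemma~\ref{lem:linear}(c),
\[
\sP^\circ=\chi\,1_{\mathcal O}\,\rho\;\mathcal J(z)\,\delta(\mathsf D(z))\,dz\,d_z\xi .
\]
Each fiber over $z$ is a plane. By Lemma~\ref{lem:linear}(b), the level sets of $m_N$ in this plane are the lines parallel to $e$, and $\chi$ is constant on each. So the conditional density on a line is proportional to $1_{\mathcal O}\rho$.

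It remains to remove $1_{\mathcal O}$. For $\sP^\circ$-almost every point, all the sets $\{j,k\}^c$ are generic. By Lemma~\ref{lem:pairs}, so are all the sets $\{k\}^c$. Hence $e(s_k)\ne0$ for every $k$. Thus $e$ is coprime to $\omega$, and so to $\omega+ue$ for all real $u$. At every configuration on the line, $\mathsf A$ is unchanged and $\ell_j(e)\ne0$. Restricting $\mathsf A$ to $\ell_j=0$ then leaves its range unchanged, so that configuration also lies in $\mathcal O$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}
Put $T=\log(1/\theta)\to\infty$. Each $a_k$ has density $2ue^{-u^2}$, and $|d_k|\le2^{K-1}$. Integrate the smaller of the two bounds in~\eqref{eq:dom} over $a_k$. For $\delta>0$ this gives
\begin{equation}
\label{eq:gauss}
\E\bigl[\min\{1,\zeta^2/I_k\};\,a_k\le\delta\bigm|s\bigr]\le C\lambda\theta\,|d_k|^{-3}\bigl(1+\log_+(\min\{\delta,1\}/\theta)\bigr).
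\end{equation}
In particular $\E\sw^2=O(\lambda\theta T)$.

Redefine $\mathcal G_m$ by $(s,\varphi_{-j})\in\mathcal K_m$ and $a\in[\theta T,m]^K$. On this set $\sw\le C_m/T\to0$ by Lemma~\ref{lem:ellipse}(c), so~\eqref{eq:upper} still holds. Since $\E[a_j^{-2};\theta T\le a_j\le m]\sim2T$, equation~\eqref{eq:mean} gives
\begin{equation}
\label{eq:gaussmain}
\E\Bigl[\frac{\zeta^2}{2I_j};\mathcal G_m\Bigr]\sim\frac{\lambda\theta T}{\sqrt{h_Nh_{N^+}}}\,(1-e^{-m^2})^{K-1}\,\E\bigl[|d_j|^{-3};\mathcal K_m\bigr].
\end{equation}

We next bound $\E[\min\{1,\zeta^2/I_k\};\mathcal G_m^c]$, using that $I_k/a_k^2$ does not depend on the moduli.
\begin{itemize}
\item The event $a_k<\theta T$ contributes $O(\lambda\theta\log T)$ by~\eqref{eq:gauss}.
\item The event $a_k>m$ contributes $O(\lambda\theta)$ by~\eqref{eq:dom}.
\item The event that another modulus leaves $[\theta T,m]$ contributes $O(\lambda\theta T)(e^{-m^2}+o(1))$, by independence.
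\item The event $\{a_k\ge\theta T\}\cap\mathcal K_m^c$ contributes at most $\lambda\theta T(\eta_m+o(1))$ with $\eta_m\to0$, by Lemma~\ref{lem:averages} and dominated convergence in $s$.
\end{itemize}
Letting $m\to\infty$ in~\eqref{eq:upper} and~\eqref{eq:gaussmain} proves the upper bound for the iteration, and hence for $R_j$.

For the lower bound, \eqref{eq:cont} and~\eqref{eq:gauss} reduce the claim to a continuous node density $f_0$ with compact support. Multiply the Gaussian density by a continuous cutoff with values in $[0,1]$ and compact support, equal to one when $\max_ka_k\le m$. This can only lower the risk. The resulting $\rho$ is continuous with compact support in $\Xi$. It is positive at all limit points of the sets $\mathcal G_m\cap\{f_0\ge1/m\}$, including those where a coefficient vanishes. So Lemma~\ref{lem:posterior}(b) holds uniformly on these sets. Integrate it as in~\eqref{eq:gaussmain} and let $m\to\infty$. This proves Proposition~\ref{prop:gauss} and the remaining claim of Theorem~\ref{thm:alg}.\hfill$\square$

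\begin{thebibliography}{16}
\bibitem{wen} C.~Wen, J.~Lu, Q.~Jiang, and C.~K. Chui, ``Fisher information and the minimum mean-square error for locating closely spaced point sources,'' arXiv:2610.32018, 2026.
\bibitem{brown} L.~D. Brown and R.~Purves, ``Measurable selections of extrema,'' \emph{Ann. Statist.}, vol.~1, pp. 902--912, 1973.
\bibitem{lee} H.~B. Lee, ``The Cram\'er--Rao bound on frequency estimates of signals closely spaced in frequency,'' \emph{IEEE Trans. Signal Process.}, vol.~40, pp. 1508--1517, 1992.
\bibitem{dila} E.~Dilavero\u{g}lu, ``Nonmatrix Cram\'er--Rao bound expressions for high-resolution frequency estimators,'' \emph{IEEE Trans. Signal Process.}, vol.~46, pp. 463--474, 1998.
\bibitem{swingler} D.~N. Swingler, ``Frequency estimation for closely spaced sinusoids: Simple approximations to the Cram\'er--Rao lower bound,'' \emph{IEEE Trans. Signal Process.}, vol.~41, pp. 489--494, 1993.
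\bibitem{bgy} D.~Batenkov, G.~Goldman, and Y.~Yomdin, ``Super-resolution of near-colliding point sources,'' \emph{Inf. Inference}, vol.~10, pp. 515--572, 2021.
\bibitem{he} X.~He, P.~Liu, and J.~Wang, ``Two-point resolution in spectral super-resolution,'' arXiv:2605.04601, 2026.
\bibitem{katz} R.~Katz, N.~Diab, and D.~Batenkov, ``On the accuracy of Prony's method for recovery of exponential sums with closely spaced exponents,'' arXiv:2302.05883, 2023.
\bibitem{huang} W.~Huang and P.~Liu, ``Stability analysis of single- and multi-snapshot ESPRIT,'' arXiv:2611.13633, 2026.
\bibitem{wu} Y.~Wu and S.~Verd\'u, ``MMSE dimension,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, pp. 4857--4879, 2011.
\bibitem{vdv} A.~W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{bresler} Y.~Bresler and A.~Macovski, ``Exact maximum likelihood parameter estimation of superimposed exponential signals in noise,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~34, pp. 1081--1089, 1986.
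\bibitem{osborne} M.~R. Osborne and G.~K. Smyth, ``A modified Prony algorithm for exponential function fitting,'' \emph{SIAM J. Sci. Comput.}, vol.~16, pp. 119--138, 1995.
\bibitem{carstensen} C.~Carstensen, ``Inclusion of the roots of a polynomial based on Gerschgorin's theorem,'' \emph{Numer. Math.}, vol.~59, pp. 349--360, 1991.
\bibitem{vanbarel} M.~Van Barel and A.~Bultheel, ``A new approach to the rational interpolation problem,'' \emph{J. Comput. Appl. Math.}, vol.~32, pp. 281--289, 1990.
\bibitem{deboor} C.~de Boor, ``Divided differences,'' \emph{Surv. Approx. Theory}, vol.~1, pp. 46--69, 2005.
\end{thebibliography}
\end{document}
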